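# Broken lines and the Rudin theorem for metrically quarter-stratifiable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Banakh's generalization of the Rudin theorem on the Baire class of separately continuous functions. The proof shows that the assumptions on dimension and local convexity in that theorem can be omitted.

&nbsp;

This note concerns a theorem of T. Banakh which extends the following result of W. Rudin [Ru]: if $X$ is metrizable, $Y$ is a topological space and $Z$ is a locally convex space, then every separately continuous function $f:X\times Y\to Z$ is of the first Baire class. Banakh [Ba, Corollary 5.2] reached the same conclusion for a metrically quarter-stratifiable $X$ and an equiconnected $Z$, under one of two additional assumptions: either $Z$ is locally convex, or $X$ is paracompact and strongly countable-dimensional. He deduced it from a theorem on approximation by piece-linear functions [Ba, Theorem 5.1].

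The proof in [Ba] refines a sequence of covers of $X$ to locally finite ones, maps $X$ into their nerves by partitions of unity, and maps the nerves into $Z$ by induction over skeleta. O. Karlova, V. Maslyuchenko and V. Mykhaylyuk [KMM, §§2–5], working in the related setting of PP-spaces, replaced nerves by ordered convex combinations ($\lambda$-sums). In both arguments a value of the approximating function is a combination of many values of $f$. Its convergence is then proved in two separate cases: by local convexity, or by a theorem of dimension theory which bounds the number of terms.

Our approximating functions combine only *two* values of $f$. We take points converging to $x$, join the corresponding values of $f$ by a broken line, and stop on this line at a time which depends continuously on $x$. This needs no paracompactness, partitions of unity, nerves or dimension theory, and there are no cases to distinguish, because neither additional assumption is used. In particular, the Rudin theorem holds for every topological vector space $Z$. This was asked in [Ka₁, Problem 1.1] and [KMM, Problem 1.2], and we know of no earlier solution.

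The ingredients have predecessors. Joining approximate values at consecutive scales by arcs is the method used for Baire-one functions with *metrizable* range by M. Fosgerau [Fo], L. Veselý [Ve] and O. Karlova [Ka₂, §§3–4]. Here a single real function replaces the induction over nested discrete families found in [Ka₂]. The use of a well-ordered cover together with small balls comes from the proofs that metric spaces are paracompact [St], [MR]. The stopping time is the classical Pasch–Hausdorff Lipschitz envelope.

The whole proof consists of Lemma 1.2 and Theorem 2.1, and it relies on no quoted result. The last section, which is not needed for it, recovers the other two classification theorems of [Ba] from the same construction.

## 1. Metrically quarter-stratifiable spaces

All spaces are non-empty, and functions are not assumed continuous unless we say so. We use the definition from [Ba, 1.3 and 2.1].

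**1.1. Definition.** A topological space $X$ is *metrically quarter-stratifiable* if there are a metric $d$ on $X$, whose open sets are open in $X$, and $d$-open sets $g(k,a)$, where $k\in\mathbb N$ and $a\in X$, such that

1. $X=\bigcup_{a\in X}g(k,a)$ for every $k$;
2. if $x\in g(k,a_k)$ for all $k$, then $a_k\to x$ in $X$.

We write $B(x,\varepsilon)$ for an open $d$-ball. Topological terms without the prefix "$d$-" refer to the original topology of $X$.

**1.2. Lemma.** *For every metrically quarter-stratifiable space $X$ there are functions $s_{n,k}:X\to X$ and continuous functions $h_n:X\to[0,\infty)$, where $n\ge1$ and $k\ge0$, such that for each $x\in X$:*

- (a) *for every neighborhood $O$ of $x$ there is $k_0$ such that $s_{n,k}(x)\in O$ for all $k\ge k_0$ and all $n$;*
- (b) *for every $n$, the functions $s_{n,k}$ with $k\le h_n(x)+1$ are constant on a neighborhood of $x$;*
- (c) *$h_n(x)\to\infty$ as $n\to\infty$.*

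*Proof.* Take $d$ and $g$ from Definition 1.1 and well-order $X$. For $k=0,1$ let $s_k=s_{n,k}$ be one fixed constant function $X\to X$. For $k\ge2$ put
$$
s_k(x)=\min\{a: x\in g(k,a)\},\qquad s_{n,k}(x)=\min\{a: B(x,1/n)\subset g(k,a)\},
$$
with $s_{n,k}(x)=s_k(x)$ if the second set is empty. In either case $x\in g(k,s_{n,k}(x))$. If (a) failed, we could therefore choose points $a_k$ with $x\in g(k,a_k)$ for all $k$ and $a_k\notin O$ for infinitely many $k$, contrary to 1.1(2).

We claim that for any $x$ and $k$,
$$
s_{n,k}\equiv s_k(x)\ \text{ on } B(x,1/n)\ \text{ for all sufficiently large } n. \tag{$*$}
$$
This is trivial for $k\le 1$. For $k\ge2$, let $a=s_k(x)$ and let $n$ be so large that $B(x,2/n)\subset g(k,a)$. If $p\in B(x,1/n)$, then the ball $B(p,1/n)$ lies in $g(k,a)$. It contains $x$, so it lies in no $g(k,b)$ with $b<a$. Thus $s_{n,k}(p)=a$.

Let $r_n(p)$ be the largest $r\in\{0,\dots,n\}$ such that each of $s_{n,0},\dots,s_{n,r+1}$ is constant on a neighborhood of $p$. The value $r=0$ always qualifies. Put
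$$
h_n(x)=\inf_{p\in X}\bigl(r_n(p)+n^2d(x,p)\bigr).
$$
This function is $n^2$-Lipschitz with respect to $d$, hence continuous on $X$. Taking $p=x$ gives $0\le h_n\le r_n$, which proves (b).

Finally, fix $x$ and $m\in\mathbb N$. By $(*)$, applied to $k\le m+1$, for all sufficiently large $n\ge m$ we have $r_n(p)\ge m$ for $p\in B(x,1/n)$. Outside this ball, $n^2d(x,p)\ge n\ge m$. Hence $h_n(x)\ge m$, which proves (c). ∎

## 2. A generalization of the Rudin theorem

An *equiconnected space* is a topological space $Z$ with a continuous function $\lambda:Z\times Z\times[0,1]\to Z$ satisfying
$$
\lambda(u,v,0)=u,\qquad \lambda(u,v,1)=v,\qquad \lambda(u,u,t)=u .
$$
Every topological vector space is equiconnected by $\lambda(u,v,t)=(1-t)u+tv$.

Following [Ba, §5], we call a function $X\to Z$ *piece-linear* if near each point it agrees with a function $\varphi_m$ obtained by a finite recursion
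$$
\varphi_0\equiv z_0,\qquad \varphi_{k+1}(x)=\lambda(\varphi_k(x),z_{k+1},t_k(x)),
$$
where $z_k\in Z$ and the $t_k:X\to[0,1]$ are continuous.

Continuous functions form the Baire class $0$. For $\alpha>0$, a function is of Baire class $\alpha$ if it is the pointwise limit of a sequence of functions of smaller classes.

The following statement contains Corollary 5.2 and Theorem 5.1 of [Ba].

**2.1. Theorem.** *Let $X$ be a metrically quarter-stratifiable space and $(Z,\lambda)$ an equiconnected space.*

1. *For any topological space $Y$, every separately continuous function $f:X\times Y\to Z$ is of the first Baire class.*
2. *Every continuous function $X\to Z$ is the pointwise limit of a sequence of piece-linear functions.*

*Proof.* Let $f:X\times Y\to Z$ be separately continuous. With $s_{n,k}$ and $h_n$ from Lemma 1.2, define
$$
f_n(x,y)=\lambda\bigl(f(s_{n,j}(x),y),\ f(s_{n,j+1}(x),y),\ h_n(x)-j\bigr),\quad\text{where } j=\lfloor h_n(x)\rfloor. \tag{$**$}
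$$

*The functions $f_n$ converge pointwise to $f$.* Let $W$ be a neighborhood of $z=f(x,y)$. Since $\lambda(z,z,t)=z$ and $[0,1]$ is compact, $z$ has a neighborhood $V$ with $\lambda(V\times V\times[0,1])\subset W$. By (a), (c) and the continuity of $f(\cdot,y)$, the first two arguments of $\lambda$ in $(**)$ lie in $V$ for all large $n$. For these $n$ we have $f_n(x,y)\in W$.

*Each $f_n$ is continuous.* Fix $x_0\in X$ and let $r=\lfloor h_n(x_0)\rfloor$. By (b) and the continuity of $h_n$, there is an open set $U\ni x_0$ on which $h_n<r+1$ and $s_{n,0},\dots,s_{n,r+1}$ take constant values $a_0,\dots,a_{r+1}$. Put $t_k=\min\{1,\max\{0,h_n-k\}\}$ and define continuous functions on $X\times Y$ by
$$
\varphi_0(x,y)=f(a_0,y),\qquad \varphi_{k+1}(x,y)=\lambda\bigl(\varphi_k(x,y),f(a_{k+1},y),t_k(x)\bigr),\quad 0\le k\le r.
$$
Let $x\in U$ and $j=\lfloor h_n(x)\rfloor$, so that $j\le r$. Since $t_k(x)=1$ for $k<j$, we have $\varphi_j(x,y)=f(a_j,y)$. Since $t_j(x)=h_n(x)-j$, the next step gives $\varphi_{j+1}(x,y)=f_n(x,y)$. The later steps change nothing, because $t_k(x)=0$ for $k>j$. Thus $f_n=\varphi_{r+1}$ on $U\times Y$, and (1) is proved.

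When $Y$ is a single point, the same local formula says that $f_n$ is piece-linear. This proves (2). ∎

For metrizable $X$ we also obtain the stronger form of the Rudin theorem, in which only densely many sections are assumed continuous. This is the form considered in [KMM, Problem 1.2].

**2.2. Corollary.** *Let $D$ be a dense subset of a metrizable space $X$, let $Y$ be a topological space and let $Z$ be equiconnected. If $f:X\times Y\to Z$ is continuous in the first variable and $f(a,\cdot)$ is continuous for every $a\in D$, then $f$ is of the first Baire class.*

*Proof.* Using a compatible metric, let $g(k,a)=B(a,1/k)$ for $a\in D$ and $g(k,a)=\emptyset$ otherwise. Choose the constant value of $s_{n,0}$ and $s_{n,1}$ in $D$. Then all the $s_{n,k}$ take values in $D$, so the preceding proof uses the continuity of $f(a,\cdot)$ only for $a\in D$. ∎

The additional assumptions disappear from [Ba, Corollary 5.4] as well.

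**2.3. Corollary.** *If $X_1,\dots,X_m$ are metrically quarter-stratifiable, $Y$ is a topological space and $Z$ is equiconnected, then every separately continuous function $f:X_1\times\dots\times X_m\times Y\to Z$ is of Baire class $m$.*

*Proof.* The case $m=1$ is Theorem 2.1. For $m>1$, apply $(**)$ in the variable $x_m$. By the proof of Theorem 2.1, the resulting functions $f_n$ tend to $f$ and are jointly continuous in $(x_m,y)$ when the other variables are fixed. By $(**)$ they are also continuous in each $x_i$ with $i<m$. The inductive hypothesis, with $X_m\times Y$ in place of $Y$, shows that they are of class $m-1$. ∎

## 3. Higher Baire classes and the Kuratowski–Montgomery theorem

The two results below are Theorems 5.3 and 4.1 of [Ba]. The proofs follow the outlines given there, with the functions $s_{n,k}$ in place of locally finite and $\sigma$-discrete refinements. Throughout, $X$ is metrically quarter-stratifiable, $Y$ is a topological space, $\alpha$ is a countable ordinal, and $f:X\times Y\to Z$ is continuous in the first variable. By the *sections* of $f$ we mean the functions $f(a,\cdot)$. We keep the notation from the proof of Lemma 1.2.

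**3.1. Theorem.** *If $Z$ is contractible, $\alpha>0$ and all sections of $f$ are of Baire class $\alpha$, then $f$ is of Baire class $\alpha+1$.*

*Proof.* Running a contraction forwards from $u$ and then backwards to $v$ gives a continuous $\lambda$ with $\lambda(u,v,0)=u$ and $\lambda(u,v,1)=v$. For $w:X\times Y\to Z$ define $T_{n,m}w$ by $(**)$, with $w$ in place of $f$ and $\min\{h_n,m\}$ in place of $h_n$. The continuity argument in Theorem 2.1 did not use the identity $\lambda(u,u,t)=u$. It therefore shows that $T_{n,m}w$ is continuous whenever all sections of $w$ are.

Suppose all sections of $w$ are of class $\beta$, where $0<\beta\le\alpha$. Fix a non-decreasing sequence of ordinals $\beta_i<\beta$ with $\sup_i(\beta_i+1)=\beta$. Then $w$ is the pointwise limit of functions $w_i$ whose sections are of class $\beta_i$: take an approximating sequence for each section, and slow it down by prefixing constant functions and repeating terms. Since $T_{n,m}$ preserves pointwise limits, induction on $\beta$ shows that $T_{n,m}w$ is of class $\beta$.

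Now write $f=\lim_n w_n$, where the sections of $w_n$ are of class $\alpha_n<\alpha$. Fix $m$ and $(x,y)$. By (c) and $(*)$, for large $n$ we have $T_{n,m}w_n(x,y)=w_n(s_m(x),y)$, and this tends to $f(s_m(x),y)$. So the function $(x,y)\mapsto f(s_m(x),y)$ is of class $\alpha$. These functions converge to $f$, because $s_m(x)\to x$. ∎

Let $\mathcal A_0$ be the class of open sets and $\mathcal M_\beta$ the class of complements of sets in $\mathcal A_\beta$. For $\alpha>0$, let $\mathcal A_\alpha$ consist of the countable unions of sets from $\bigcup_{\beta<\alpha}\mathcal M_\beta$. A function is of *Borel class $\alpha$* if preimages of open sets belong to $\mathcal A_\alpha$.

**3.2. Theorem.** *Suppose every closed set $F\subset Z$ has the form $F=\bigcap_mW_m=\bigcap_m\overline{W}_m$ for a sequence of open sets $W_m$. If all sections of $f$ are of Borel class $\alpha$, then $f$ is of Borel class $\alpha+1$.*

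*Proof.* Let $O_{n,k}$ be the $d$-open set of points having a $d$-neighborhood on which $s_{n,k}$ is constant. By $(*)$, $\bigcup_nO_{n,k}=X$ for every $k$. Fix $n$ and $k$. For a family $E=(E_a)_{a\in X}$ of subsets of $Y$ put
$$
[E]=\{(x,y)\in O_{n,k}\times Y: y\in E_{s_{n,k}(x)}\}.
$$
We show by induction that $[E]\in\mathcal A_\alpha$ whenever all $E_a\in\mathcal A_\alpha$. For $\alpha=0$ this follows from the local constancy of $s_{n,k}$ on $O_{n,k}$.

For $\alpha>0$, let the sequence $(\beta_i)$ list each ordinal below $\alpha$ infinitely often. Write $E_a=\bigcup_i(Y\setminus E^i_a)$ with $E^i_a\in\mathcal A_{\beta_i}$, and write $O_{n,k}$ as a countable union of $d$-closed sets $C_j$. Then
$$
[E]=\bigcup_{i,j}\bigl((C_j\times Y)\setminus[E^i]\bigr).
$$
The complement of the $(i,j)$-th term is the union of $[E^i]\in\mathcal A_{\beta_i}$ and the open $F_\sigma$-set $(X\setminus C_j)\times Y$. So this term belongs to $\mathcal M_{\beta_i}$, and $[E]\in\mathcal A_\alpha$.

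Now let $F$ and $W_m$ be as in the statement. Passing to finite intersections, we may assume that the $W_m$ decrease. Then
$$
f^{-1}(F)=\bigcap_m\ \bigcup_{k\ge m}\ \bigcup_n\ \{(x,y)\in O_{n,k}\times Y: f(s_{n,k}(x),y)\in W_m\}.
$$
The inclusion $\subset$ follows from (a) and $\bigcup_nO_{n,k}=X$. For the reverse inclusion, suppose $f(x,y)\notin\overline W_l$ for some $l$. By (a) there is $m\ge l$ such that $f(s_{n,k}(x),y)\notin W_l\supset W_m$ for all $k\ge m$ and all $n$, so $(x,y)$ is not in the right-hand side.

Each set in braces belongs to $\mathcal A_\alpha$ by the induction above. Hence $f^{-1}(F)\in\mathcal M_{\alpha+1}$. ∎

## References

[Ba] T. Banakh, *(Metrically) quarter-stratifiable spaces and their applications in the theory of separately continuous functions*, Mat. Stud. **18** (2002), 10–28; arXiv:0810.3024.

[Fo] M. Fosgerau, *When are Borel functions Baire functions?*, Fund. Math. **143** (1993), 137–152.

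[Ka₁] O. Karlova, *Classification of separately continuous functions with values in $\sigma$-metrizable spaces*, arXiv:1407.5742.

[Ka₂] O. Karlova, *On Baire classification of mappings with values in connected spaces*, arXiv:1511.08981.

[KMM] O. Karlova, V. Maslyuchenko, V. Mykhaylyuk, *Equiconnected spaces and Baire classification of separately continuous functions and their analogs*, arXiv:1407.5743.

[MR] M. E. Rudin, *A new proof that metric spaces are paracompact*, Proc. Amer. Math. Soc. **20** (1969), 603.

[Ru] W. Rudin, *Lebesgue's first theorem*, in: Mathematical Analysis and Applications, Part B, Adv. Math. Suppl. Stud. **7B**, Academic Press, 1981, 741–747.

[St] A. H. Stone, *Paracompactness and product spaces*, Bull. Amer. Math. Soc. **54** (1948), 977–982.

[Ve] L. Veselý, *Characterization of Baire-one functions between topological spaces*, Acta Univ. Carolin. Math. Phys. **33** (1992), no. 2, 143–156.
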